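\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}[thm]{Main Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\mo}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\ed}{ed}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\SB}{SB}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Hom}{Hom}
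\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}

\begin{document}
\title{Essential dimension of semistable sheaves on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Fix a smooth projective complex surface $X$ and an ample divisor $H$ on it.
We ask how many algebraically independent parameters are needed to define a
semistable sheaf on $X$ over an extension field of $\C$. The answer can exceed
the dimension of the moduli space, because a Brauer class obstructs the descent
of a stable sheaf to its field of moduli. On an arbitrary surface, and for large
second Chern class, we compute the period and the index of this class
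(Theorem~\ref{period}), and we prove that no semistable sheaf needs more
parameters than the generic one. This determines the essential $p$-dimension of
the moduli stack for every prime $p$, and expresses its essential dimension by
the canonical dimension of one division algebra (Main Theorem~\ref{main}).
On $\PP^2$ we need no assumption on the Chern classes (Corollary~\ref{plane}).

\subsection{Essential dimension}

Essential dimension was introduced by Buhler and Reichstein \cite{BuR}, and its
theory for stacks was developed in \cite{BRV}. Let $K\supset\C$ be a field and
$E$ a coherent sheaf on $X_K$. A subfield $\C\subset K'\subset K$ is a
\emph{field of definition} of $E$ if $E$ is isomorphic to the base change of a
sheaf on $X_{K'}$. The least transcendence degree of such a field is $\ed(E)$.
For a prime $p$, we let $\ed_p(E)$ be the minimum of $\ed(E_L)$ over the finite
extensions $L/K$ of degree prime to $p$. For a moduli stack $\M$ of sheaves,
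$\ed(\M)$ and $\ed_p(\M)$ are the suprema of these numbers over all $K$ and all
$E\in\M(K)$.

The corresponding invariant of a Brauer class $\alpha$ is its \emph{canonical
dimension} $\cd(\alpha)$, the number of parameters needed to split it
(Definition~\ref{cddef}). We write $c(n)$ for the canonical dimension of
$\PGL_n$ \cite{BR}, that is, the largest canonical dimension of a central simple
algebra of degree $n$ over an extension of $\C$. Let $n_p$ denote the largest
power of $p$ dividing $n$. Then
\[
\max_p\,(n_p-1)\le c(n)\le\sum_p\,(n_p-1).
\]
Thus $c(n)=n-1$ for a prime power $n$. Colliot-Th\'el\`ene, Karpenko and
Merkurjev \cite{CKM} proved $c(6)=3$ and conjectured that the upper bound is
always attained.

For vector bundles of rank $r$ and degree $d$ on a curve of genus $g\ge2$,
Biswas, Dhillon and Hoffmann \cite{BDH}, improving on \cite{DL}, bounded the
essential dimension by $(g-1)r^2+1+\sum_p(h_p-1)$, where $h=\gcd(r,d)$. They
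showed that the conjecture of \cite{CKM} implies equality. Representations of
quivers were treated by Scavia \cite{Sc}. Both works count moduli using the
vanishing of $\Ext^2$. The genericity theorems of \cite{BRV} and \cite{RV}
require smoothness and reductive stabilizers, and both conditions fail in
general for semistable sheaves on a surface. We know of no earlier computation
in this case.

\subsection{The generic Brauer class}

We put $\N(X)=\Z\oplus\NS(X)\oplus\Z$ and
$v(E)=(\rk E,c_1(E),\chi(E))\in\N(X)$. For $v=(r,c_1,\chi)$, let $\M(v)$ be the
stack of Gieseker semistable sheaves of class $v$, let $M(v)$ be the moduli
space, and let $M^s(v)$ be its stable locus. The stack $\M^s(v)$ of stable
sheaves is a $\Gm$-gerbe over $M^s(v)$. We define
\[
h(v)=\gcd\{\,r,\ \chi,\ c_1\cdot D\mid D\in\NS(X)\,\}.
\]
By Riemann--Roch this is the greatest common divisor of the numbers
$\chi(v\otimes W)$, where $W$ runs over the vector bundles on $X$.

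Fix $r\ge2$ and $c_1$. For $\chi\ll0$, that is, for $c_2\gg0$, the space $M(v)$
is irreducible and generically smooth of dimension $1+p_g(X)-\chi(v,v)$
(Theorem~\ref{asym}). The gerbe then defines a class $\alpha(v)$ in the Brauer
group of the function field of $M(v)$.

\begin{thm}\label{period}
Fix $r\ge2$ and $c_1\in\NS(X)$. For $\chi\ll0$, the period and the index of
$\alpha(v)$ are both equal to $h(v)$.
\end{thm}

In particular, if $h(v)>1$ then no nonempty open subset of $M^s(v)$ carries a
universal sheaf. For results of this kind see \cite{Ra} and \cite{Ho} on curves,
\cite{Dr} on $\PP^2$, and \cite{Yo} and \cite{MM} on other special surfaces. In
rank two, the Picard group of the moduli space for large $c_2$ was studied in
\cite{Li}. We prove Theorem~\ref{period} in \S\ref{secperiod} by comparing two
explicit families of sheaves, without computing any Picard group of $M(v)$.

\subsection{Sheaves with large second Chern class}

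\begin{mainthm}\label{main}
Let $(X,H)$ be any polarized smooth projective surface. Fix $r\ge2$ and
$c_1\in\NS(X)$. Let $v=(r,c_1,\chi)$ with $\chi\ll0$, and put $h=h(v)$.
\begin{itemize}
\item[\emph{(i)}] For every prime $p$ we have $\ed_p\M(v)=\dim M(v)+h_p-1$.
\item[\emph{(ii)}] We have $\ed\M(v)=\dim M(v)+\cd\alpha(v)$. This equals
$\dim M(v)+h-1$ if $h$ is $1$ or a prime power, and $\dim M(v)+3$ if $h=6$.
\item[\emph{(iii)}] If $v$ is divisible by $h$ in $\N(X)$, then
$\ed\M(v)=\dim M(v)+c(h)$.
\end{itemize}
The same formulas hold for every nonempty open substack of $\M(v)$.
\end{mainthm}

The hypothesis of (iii) holds if $c_1=0$. It holds for all $v$ if $\NS(X)$ is a
unimodular lattice, for instance on rational and ruled surfaces. Since $h$
divides $r$, part (ii) gives an explicit number on every surface for all
$r\le9$. No conjecture is used. However, we prove nothing new about the
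constants $c(n)$, and for the other values of $h$ we only locate
$\cd\alpha(v)$ between $\max_p(h_p-1)$ and $\sum_p(h_p-1)$. The proof is in
\S\ref{secmain}.

\subsection{The case $X=\PP^2$}

We call $H$ \emph{generic} for $v$ if the Jordan--H\"older factors of all
semistable sheaves of class $v$ have classes proportional to $v$. This is
automatic on $\PP^2$.

\begin{thm}\label{negative}
Let $v=mv_0$ with $m\ge1$ and $v_0$ primitive. Assume that $K_X\cdot H<0$ and $v$
has positive rank, or that $X=\PP^2$. Assume also that $H$ is generic for $v$,
that there is a stable sheaf of class $v_0$, and that $\chi(v_0,v_0)<0$. Then
\[
\ed\M(v)=1-\chi(v,v)+c(m),\qquad \ed_p\M(v)=m_p-\chi(v,v).
\]
\end{thm}

\begin{cor}\label{plane}
Let $v=(r,dH,\chi)$ be the class of a semistable sheaf of positive dimension on
$\PP^2$, where $H$ is a line, and put $m=\gcd(r,d,\chi)$. If $v$ is a multiple
of the class of an exceptional bundle, then $\ed\M(v)=0$. Otherwise
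\[
\ed\M(v)=r^2+3rd+d^2-2r\chi+1+c(m),
\]
and $\ed_p\M(v)$ is given by the same formula with $m_p-1$ in place of $c(m)$.
\end{cor}

These are proved in \S\ref{secneg}. In \S\ref{secex} we work out examples, and
show that for sheaves of dimension zero the generic sheaf no longer computes the
essential dimension.

\medskip
\noindent\textbf{Convention}
\medskip

\noindent
All fields contain $\C$, and $\trdeg$ is taken over $\C$ unless another field is
indicated. A sheaf on $X_K$ is called stable if it is Gieseker stable over
$\overline K$. We write $\ext^i=\dim\Ext^i$ and
$\chi(E,F)=\sum(-1)^i\ext^i(E,F)$. For $E$ of positive rank, $\Ext^2(E,E)_0$ is
the kernel of the trace. By Serre duality it vanishes if and only if
$\Hom(E,E\otimes K_X)=H^0(K_X)\cdot\mathrm{id}$. Projective bundles parametrize
quotients of rank one.

\section{Generalities on essential dimension}

\subsection{Canonical dimension of Brauer classes}

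\begin{defn}\label{cddef}
Let $\alpha\in\Br(F)$. Then $\cd(\alpha)$ is the least $d$ such that every
extension $K/F$ splitting $\alpha$ contains an extension $K'/F$ splitting
$\alpha$ with $\trdeg_FK'\le d$. The number $\cd_p(\alpha)$ is defined in the
same way, except that $K$ may first be replaced by a finite extension of degree
prime to $p$.
\end{defn}

\begin{thm}[\cite{Ka}, \cite{KM1}, \cite{KM2}, \cite{CKM}]\label{cdfacts}
Let $A$ be a central simple algebra with class $\alpha$ and index $n$.
\begin{itemize}
\item[$(1)$] $\cd(\alpha)$ is the least dimension of the image of a rational map
from the Severi--Brauer variety $\SB(A)$ to itself.
\item[$(2)$] $\cd_p(\alpha)=n_p-1$.
\item[$(3)$] $\cd(\alpha)\le\sum_p(n_p-1)\le n-1$. The first inequality is an
equality if $n$ is a prime power or $n=6$.
\end{itemize}
\end{thm}

By (1), $\cd$ does not increase under extension of the base field. We also need
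its behaviour under specialization, and recall the standard argument.

\begin{lem}\label{special}
Let $A$ be an Azumaya algebra over a regular local ring $R$ with fraction field
$F$ and residue field $\kappa$. Then $\cd(A_\kappa)\le\cd(A_F)$.
\end{lem}

\begin{proof}
Using a regular system of parameters we reduce to a discrete valuation ring. Let
$S=\SB(A)$, and choose a rational map $S_F\dashrightarrow Y\subset S_F$ with $Y$
closed and integral of dimension $\cd(A_F)$. The closure $\overline Y\subset S$
is flat and proper over $R$. The local ring of $S$ at the generic point of
$S_\kappa$ is a discrete valuation ring, so the map extends to that point. We
obtain $S_\kappa\dashrightarrow\overline Y_\kappa\subset S_\kappa$, and
$\dim\overline Y_\kappa=\dim Y$.
\end{proof}

\subsection{Stable sheaves}\label{secstable}

We use the presentation $\M(v)=[R/\GL_N]$, where $R$ is open in a Quot scheme.
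The stable locus $R^s\to M^s(v)$ is a principal $\PGL_N$-bundle
\cite[\S4.3]{HL}, and its Brauer class is the class of the gerbe $\M^s(v)$. For
a point $x$ of the scheme $M^s(v)$, we denote the restriction of this class by
$\alpha_x\in\Br(\kappa(x))$.

\begin{lem}\label{stable}
Let $x\in M^s(v)$. Then $\ind(\alpha_x)$ divides $h(v)$. As $E$ runs over the
sheaves lying over $x$, the maximum of $\ed(E)$ is
$\trdeg\kappa(x)+\cd(\alpha_x)$, and the maximum of $\ed_p(E)$ is
$\trdeg\kappa(x)+\cd_p(\alpha_x)$.
\end{lem}

\begin{proof}
Let $W$ be a vector bundle on $X$. The groups $H^j(E\otimes W)$ form vector
bundles of weight one on the gerbe over $\kappa(x)$. Their ranks are therefore
divisible by $\ind(\alpha_x)$, and so is $\chi(v\otimes W)$.

Let $E\in\M^s(v)(K)$ lie over $x$. A field of definition of $E$ contains
$\kappa(x)$ and splits $\alpha_x$. Conversely, suppose that
$\kappa(x)\subset K'\subset K$ and that $K'$ splits $\alpha_x$. Then the gerbe
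has an object $E'$ over $K'$, and $E'_K\cong E$ by Hilbert's Theorem 90. Every
splitting field of $\alpha_x$ occurs as $K$, so the formulas follow from
Definition~\ref{cddef}.
\end{proof}

A central simple $F$-algebra $A$ of degree $m$ corresponds to a $\PGL_m$-torsor
over $F$. If $\PGL_m$ acts on a quasi-projective variety $Z$, we denote by $Z_A$
the twist of $Z_F$ by this torsor.

\begin{lem}\label{twist}
Let $\PGL_m$ act on a smooth irreducible quasi-projective variety $Z$, and
assume that every twist $Z_A$ has a rational point. Assume that a nonempty
invariant open subset $Z^\circ$ carries a $\GL_m$-equivariant family of stable
sheaves of class $v$ on which scalars act with weight one. Then
$\cd(\alpha_x)\ge c(m)$ for some $x$ in the image of $Z^\circ\to M^s(v)$.
\end{lem}

\begin{proof}
Choose $A$ of degree $m$ over a field $F$ with $\cd(A)=c(m)$, and put
$F'=F(Z_A)$. Lemma~\ref{special}, applied to the local ring of a rational point
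of $Z_A$, gives $\cd(A_{F'})\ge c(m)$.

The family defines a morphism of $\Gm$-gerbes $[Z^\circ/\GL_m]\to\M^s(v)$ over
$[Z^\circ/\PGL_m]\to M^s(v)$. The pull back of the first gerbe along
$Z^\circ_A\to[Z^\circ/\PGL_m]$ is the gerbe of liftings of our torsor to
$\GL_m$, whose class is $[A]$. Let $x$ be the image of the generic point of
$Z_A$. Then $(\alpha_x)_{F'}=[A_{F'}]$, and hence
$\cd(\alpha_x)\ge\cd(A_{F'})$.
\end{proof}

\subsection{Fields of moduli}

The \emph{field of moduli} $\C(E)\subset K$ of a sheaf $E$ on $X_K$ is the
residue field of the corresponding point of the stack of coherent sheaves. It
does not change when $K$ is extended, and it lies in every field of definition.
There are an extension $L/\C(E)$ of some finite degree $e$ and a sheaf $E'$ on
$X_L$ which defines the same point of the stack. Let
$\pi\colon X_L\to X_{\C(E)}$ be the projection, and write
\[
\pi_*E'=\bigoplus_iG_i^{\oplus n_i}
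\]
with $G_i$ indecomposable and pairwise non-isomorphic. Let $D_i$ be the residue
division algebra of the local ring $\End(G_i)$. By \cite[Corollary~5.4,
Propositions~3.2 and 3.3, Corollary~3.7]{BDH}, combined as in the proof of
\cite[Corollary~5.5]{BDH}, we have for $E\ne0$
\begin{equation}\label{bdh}
\ed(E)<\trdeg\C(E)+\frac1e\sum_in_i\dim_{\C(E)}D_i .
\end{equation}

\begin{lem}\label{descent}
Let $E\in\M(v)(K)$.
\begin{itemize}
\item[$(1)$] If $v$ has rank $r>0$, then $\ed(E)\le\trdeg\C(E)+r-1$.
\item[$(2)$] Suppose that $v=mv_0$ with $h(v_0)=1$, and that the classes of the
Jordan--H\"older factors of $E_{\overline K}$ are positive integral multiples of
$v_0$. Then $\ed(E)\le\trdeg\C(E)+m-1$.
\end{itemize}
\end{lem}

\begin{proof}
For a vector bundle $W$ on $X$, each $H^j(G_i\otimes W)$ is an
$\End(G_i)$-module, so its dimension is divisible by $\dim D_i$. Hence
$\dim D_i$ divides $h(v(G_i))$. Moreover $\sum n_iv(G_i)=ev$.

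In case (1), $G_i$ is torsion free and $\dim D_i\le\rk G_i$. In case (2), the
sheaf $\pi_*E'$ is geometrically a direct sum of conjugates of $E'$. Therefore
$v(G_i)=k_iv_0$ with $k_i\ge1$, and $\dim D_i\le k_i$. Now apply (\ref{bdh}).
\end{proof}

\section{The period of the generic Brauer class}\label{secperiod}

In this section $r\ge2$ and $c_1$ are fixed. We use the following theorem of
Gieseker--Li and O'Grady.

\begin{thm}[{\cite{GL}, \cite{OG}, \cite[\S\S9.3--9.4]{HL}}]\label{asym}
For $\chi\ll0$ the space $M(v)$ is irreducible of dimension
$1+p_g(X)-\chi(v,v)$. The codimension of the locus of stable sheaves with
$\Ext^2(E,E)_0\neq0$ tends to infinity as $\chi\to-\infty$.
\end{thm}

The references fix the determinant. Our version follows by tensoring with
$\Pic^0(X)$. Recall also that $M^s(v)$ is smooth wherever $\Ext^2(E,E)_0=0$
\cite[\S4.5]{HL}.

We call a torsion free sheaf \emph{good} if it is $\mu$-stable and
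$\Ext^2(E,E)_0=0$. This is an open condition. A subsheaf $E$ of finite colength
in a good vector bundle $E_0$ is good, because
$\Hom(E,E\otimes K_X)\subset\Hom(E_0,E_0\otimes K_X)$.

Tensoring with $\mo_X(H)$ changes neither the stack nor $h(v)$. So we may assume
that $c_1$ is the class of a smooth connected curve $C\subset X$ with
$H^0(K_X-C)=0$.

\subsection{Elementary transformations along a curve}

Let $B$ be a line bundle on $C$, and put $L_B=\mo_C(C)\otimes B^{-1}$. Then
$\Ext^1_X(L_B,\mo_X)=H^0(C,B)$, so each $s=(s_1,\dots,s_r)\in H^0(B)^{r}$
defines an extension
\begin{equation}\label{extn}
0\to\mo_X^{\oplus r}\to E(B,s)\to L_B\to0 .
\end{equation}
If the $s_i$ generate $B$, then $E(B,s)$ is the vector bundle dual to the kernel
of $s\colon\mo_X^{\oplus r}\to B$. The stability argument in the next lemma is
the one from Maruyama's construction of stable bundles
(cf.\ \cite[\S5.2]{HL}).

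\begin{lem}\label{seed}
If $\deg B\gg0$ and $s$ is general, then $E(B,s)$ is a good vector bundle.
\end{lem}

\begin{proof}
By Grothendieck's lemma \cite[Lemma~1.7.9]{HL}, the saturated subsheaves
$W\subset\mo_X^{\oplus r}$ with $\mu(W)\ge-C\cdot H/r$ form a bounded family.
Choose $n_0$ such that all the $W(n_0H)$ are globally generated. Choose a line
bundle $A$ of degree $a\ge0$ on $C$ into which the restrictions of $n_0H$, $K_X$
and $K_X+C$ embed. Consider the following open condition on $s$.
\begin{itemize}
\item[$(*)$] The products $s_is_j$, $i\le j$, satisfy no nontrivial linear
relation with coefficients in $H^0(C,A)$.
\end{itemize}
For $\deg B\gg0$ we can choose $s_i$ vanishing to order exactly $3^i(a+1)$ at a
given point. The nonzero terms of a relation would then have distinct orders at
that point, so $(*)$ holds. Thus a general $s$ satisfies $(*)$ and generates
$B$. Note that $(*)$ also excludes relations among the $s_i$ themselves. It
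suffices to show that $G=\ker(s\colon\mo_X^{\oplus r}\to B)$ is good.

Suppose that $G'\subset G$ has rank $0<r'<r$ and
$\mu(G')\ge\mu(G)=-C\cdot H/r$. Let $W$ be its saturation in
$\mo_X^{\oplus r}$. If $s|_W\neq0$, then
$\deg G'\le\deg W-C\cdot H\le-C\cdot H$, which is impossible. So $s|_W=0$. As
$W$ is a subbundle at the generic point of $C$, some section of $W(n_0H)$
restricts to a nonzero vector $(u_i)$ on $C$. Then $\sum u_is_i=0$, contrary to
$(*)$. Hence $G$ is $\mu$-stable.

Let $\varphi\colon G\to G\otimes K_X$ be traceless. Since
$\mo_X(-C)^{\oplus r}\subset G$, we may view $\varphi$ as a matrix $\Phi$ with
entries in $H^0(K_X+C)$. Its restriction to $C$ kills
$\ker(s\colon\mo_C^{\oplus r}\to B)$, so $\Phi_{ij}s_k=\Phi_{ik}s_j$ on $C$. By
$(*)$ we get $\Phi|_C=0$. Thus $\varphi$ has entries in $H^0(K_X)$. Now
$\varphi|_C$ preserves the kernel of $s$, which means that
\[
\Big(\sum_is_i\varphi_{ij}\Big)s_k=\Big(\sum_is_i\varphi_{ik}\Big)s_j
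\quad\text{on $C$, for all $j,k$.}
\]
By $(*)$ these are identities of quadratic forms in the $s_i$. So $\varphi|_C$
is a scalar matrix, and it is zero because it is traceless. Since
$H^0(K_X-C)=0$, we conclude that $\varphi=0$.
\end{proof}

We fix such a bundle $E_0=E(B_0,s^0)$ and put $L_0=L_{B_0}$. Let $\chi$ be so
small that $M(v)$ is irreducible and
\[
n:=\chi(E_0)-\chi\ge 2g(C)+2 .
\]
Let $\M^g\subset\M(v)$ be the substack of good sheaves. It contains all
subsheaves of $E_0$ of colength $n$, and it is a $\Gm$-gerbe over a smooth
irreducible variety $M^g$.

Let $\cL$ be a line bundle on $\M^g$. Scalar automorphisms act on it with some
weight $w\in\Z$. Our aim is to show that $h(v)$ divides $w$. For a family $\cE$
of good sheaves over $S$, we write $\cL(\cE)$ for the pull back of $\cL$ to $S$.

The symmetric product $C^{(n)}$ parametrizes the family $\cF$ of subsheaves
\[
\cF_\zeta=\ker(E_0\to L_0|_\zeta)\subset E_0,\qquad \zeta\in C^{(n)}.
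\]
Choose a line bundle $A$ of degree $n$ on $C$ and a two-dimensional subspace
$T\subset H^0(A)$. Let $\ell\cong\PP^1\subset C^{(n)}$ be the corresponding
pencil. We compute the degree of $\cL(\cF)$ on $\ell$ in two ways.

\begin{lem}\label{first}
We have $w\equiv\pm\deg\cL(\cF)|_\ell\pmod r$.
\end{lem}

\begin{proof}
Put $B=B_0\otimes A$ and $V=H^0(B)^r$. The extensions (\ref{extn}) form a flat
family over $V$. It is equivariant for
$\GL_r\times\Gm=\Aut(\mo_X^{\oplus r})\times\Aut(L_B)$, where $(g,\lambda)$ acts
on $V$ by $s\mapsto\lambda^{-1}gs$. The element $(\lambda,\lambda)$ fixes $V$
and acts on the sheaves as multiplication by $\lambda$.

Let $V^g\subset V$ be the open set of good sheaves. Since $\Pic V^g=0$ and the
group is connected, the pull back of $\cL$ to $V^g$ is the trivial bundle
linearized by a character $(g,\lambda)\mapsto(\det g)^a\lambda^b$. Hence
$w=ra+b$.

For $0\ne t\in T$, the extension $E(B,s^0t)$ is the pull back of $E_0$ along
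$t\colon L_B\to L_0$. This identifies it with $\cF_{\mathrm{div}(t)}$. The
resulting embedding into $E_0$ is the identity on $\mo_X^{\oplus r}$, so it is
equivariant for the factor $\Gm$ acting trivially on $E_0$. Therefore
$s^0(T\setminus0)\subset V^g$, and the family over this set descends to
$\cF|_\ell$ on $\ell=(T\setminus0)/\Gm$. The degree of $\cL(\cF)|_\ell$ is thus
$\pm b$.
\end{proof}

\subsection{Elementary transformations at points}

Let $U\subset X^n$ be the set of $n$-tuples of distinct points. Let
$\pi\colon P\to U$ be the bundle with fibre $\prod_i\PP(E_0|_{x_i})$. It carries
the $\mathfrak S_n$-invariant family $\cE$ of subsheaves
$\ker(E_0\to\bigoplus_i\mo_{x_i})$. We have $\Pic P=\Pic U\oplus\Z^n$ and
$\Pic U=\Pic X^n$. Hence
\[
\cL(\cE)\cong\pi^*\cD\otimes\mo(j,\dots,j),
\]
where $j\in\Z$ and the class of $\cD\in\Pic X^n$ is $\mathfrak S_n$-invariant.
The determinant of cohomology is a line bundle of weight $\chi$ on $\M^g$, and
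it pulls back to $\mo(-1,\dots,-1)$. We tensor $\cL$ with its $j$-th power. This
changes $w$ by a multiple of $\chi$, so \emph{from now on we assume $j=0$}.

\begin{lem}\label{collide}
Let $q\colon C^n\to C^{(n)}$ be the quotient map. Then
$q^*\cL(\cF)\cong\cD|_{C^n}$.
\end{lem}

\begin{proof}
Fix a nowhere vanishing section $\tau$ of $\cL(\cE)\otimes\pi^*\cD^{-1}$. The
quotient $E_0\to L_0$ defines a section of $\pi$ over $C^n\cap U$. So $\tau$
trivializes $q^*\cL(\cF)\otimes\cD^{-1}$ there. We must show that this
trivialization has neither a zero nor a pole along the diagonals of $C^n$. It
is enough to treat the diagonal $x_1=x_2$.

Choose an open set $X'\subset X$ meeting $C$, and a surjection
$\rho\colon E_0|_{X'}\to\mo_{X'}$ whose restriction to $C\cap X'$ is isomorphic
to the quotient $L_0$. Let $U'\subset X'^n$ be the open set where the points are
distinct, except that $x_1=x_2$ is allowed. Let $Y$ be the blow-up of $U'$ along
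$x_1=x_2$. It is smooth, its exceptional divisor $\Sigma$ is irreducible, and it
parametrizes a flat family of subschemes $\xi\subset X'$ of length $n$. Using
$\rho$ we obtain a family $\cE'$ of subsheaves $\ker(E_0\to\mo_\xi)$ over $Y$.
The inclusion of $C^n\cap U'$ lifts to $Y$, and $\cE'$ restricts there to
$q^*\cF$.

On $Y$, the section $\tau$ gives a rational section of
$\cL(\cE')\otimes\cD^{-1}$ whose divisor is $e\Sigma$ for some $e\in\Z$. It
suffices to prove $e=0$. Let $f\cong\PP^1$ be the fibre of $Y\to U'$ over a
point with $x_1=x_2=x$. Since $\Sigma\cdot f=-1$, we have
$-e=\deg\cL(\cE')|_f$.

Put $E_1=\ker(E_0\to\bigoplus_{i\ge2}\mo_{x_i})$, the map being given by $\rho$.
Near $x$ we have $E_1\cong I_x\oplus\mo_X^{\oplus(r-1)}$. The scheme $\PP(E_1)$
parametrizes the subsheaves of colength one in $E_1$, and $f$ is identified
with the line $\PP(I_x/I_x^2)$ in its fibre $\PP^r$ over $x$. Let $\Gamma$ be a
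small smooth curve through $x$. As $r\ge2$, there is a surjection
$E_1|_\Gamma\to\mo_\Gamma^{\oplus2}$. It defines a family of lines in the fibres
of $\PP(E_1)$ over $\Gamma$. The general member is a line in a fibre of $\pi$,
so $\cL$ has degree $j=0$ on it. The member over $x$ is a line in $\PP^r$, so it
has the same degree as $f$. Hence $e=0$.
\end{proof}

\begin{lem}\label{second}
We have $\deg\cL(\cF)|_\ell=D\cdot C$ for some $D\in\NS(X)$.
\end{lem}

\begin{proof}
We work in integral cohomology modulo torsion. Let $p_a\colon X^n\to X$ be the
projections, and let $(e_k)$ be a basis of $H^1(X,\Z)=H^1(\Alb X,\Z)$. By the
K\"unneth formula and $\mathfrak S_n$-invariance,
\[
c_1(\cD)=\sum_ap_a^*D_0+\sum_{a<b}\sum_{k,l}\gamma_{kl}\,p_a^*e_k\cup p_b^*e_l,
\]
where $(\gamma_{kl})$ is a skew-symmetric integral matrix. The K\"unneth
components have type $(1,1)$. So $D_0$ is a divisor class on $X$, and
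$\Theta=\sum_{k<l}\gamma_{kl}\,e_k\cup e_l$ is a divisor class on $\Alb X$. Let
$\sigma\colon X^n\to\Alb X$ be the sum of the Albanese maps, and put
$D=D_0-\Theta|_X$. Then
\[
c_1(\cD)=\sum_ap_a^*D+\sigma^*\Theta .
\]
The restriction of $\sigma$ to $C^n$ factors through a map $C^{(n)}\to\Alb X$,
which contracts the rational curve $\ell$. The restriction of $\sum p_a^*D$ is
$(D\cdot C)\,q^*\eta$, where $\eta$ is the class of the divisor of those $\zeta$
which contain a given point. Since $\eta\cdot\ell=1$ and $q^*$ is injective on
rational cohomology, the claim follows from Lemma~\ref{collide}.
\end{proof}

\subsection{Proof of Theorem~\ref{period}}

Lemmas~\ref{first} and \ref{second} show that the weight of any line bundle on
$\M^g$ lies in $r\Z+\chi\Z+c_1\cdot\NS(X)=h(v)\Z$. Let $w$ be the period of
$\alpha(v)$. Since $M^g$ is smooth and irreducible, its Brauer group injects into
that of its function field. So $w$ kills the class of the gerbe $\M^g\to M^g$,
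which means that $\M^g$ has a line bundle of weight $w$. Hence $h(v)$ divides
the period. The period divides the index, and the index divides $h(v)$ by
Lemma~\ref{stable}. \qed

\section{Strictly semistable sheaves}

\subsection{Counting parameters}

As in \cite{DL}, we count parameters along a Jordan--H\"older filtration. Let
$E$ be semistable, and let $0=E_0\subset\dots\subset E_l=E_{\overline K}$ be such
a filtration, with stable factors $F_i=E_i/E_{i-1}$. Let
$I\subset\{1,\dots,l\}$ be the set of those $i$ for which $F_i$ is not isomorphic
to an earlier factor.

\begin{lem}\label{count}
We have
\[
\trdeg\C(E)\le\sum_{i\in I}\ext^1(F_i,F_i)
+\sum_{j=2}^l\max\Big\{0,\ \sum_{i<j}\ext^1(F_j,F_i)-1\Big\}.
\]
\end{lem}

\begin{proof}
We construct a field of definition of $E_{\overline K}$. The sheaf $F_i$ is
defined over the algebraic closure of the residue field of its moduli point. The
transcendence degree of that field is at most the dimension of the moduli space
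at $F_i$, hence at most $\ext^1(F_i,F_i)$. This accounts for the first sum.

Suppose that $E_{j-1}$ and $F_j$ are defined over $K'$. The formation of
$\Ext^1$ commutes with extension of the base field. If the extension $E_j$
splits, it is defined over $K'$. Otherwise it is defined over the residue field
of a point of a projective space over $K'$ of dimension
$\ext^1(F_j,E_{j-1})-1$. Finally
$\ext^1(F_j,E_{j-1})\le\sum_{i<j}\ext^1(F_j,F_i)$.
\end{proof}

\subsection{Two estimates}

\begin{prop}\label{large}
Fix $r\ge2$ and $c_1$. For $\chi\ll0$, every strictly semistable sheaf $E$ of
class $v$ satisfies $\ed(E)\le\dim M(v)$.
\end{prop}

\begin{proof}
Below, $b_1,b_2,\dots$ are positive constants depending only on $X$, $H$ and
$r$. Put
\[
r_i=\rk F_i,\qquad
\Delta_i=\frac{c_1(F_i)^2}{2r_i^2}-\frac{\ch_2(F_i)}{r_i},\qquad
\xi_{ij}=\frac{c_1(F_j)}{r_j}-\frac{c_1(F_i)}{r_i}.
\]
The Riemann--Roch formula reads
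\begin{equation}\label{rr}
\chi(F_i,F_j)=r_ir_j\Big(\chi(\mo_X)+\tfrac12\,\xi_{ij}\cdot(\xi_{ij}-K_X)
-\Delta_i-\Delta_j\Big).
\end{equation}
We have $\Delta_i\ge0$ by the Bogomolov inequality. Since $\xi_{ij}\cdot H=0$,
the Hodge index theorem gives $\xi_{ij}^2\le0$ and
$|\xi_{ij}\cdot K_X|\le-\frac12\xi_{ij}^2+b_1$. Put
\[
S=\sum_{i<j}(\Delta_i+\Delta_j-\xi_{ij}^2).
\]
Every $\Delta_i$ occurs in $S$, because $l\ge2$. So (\ref{rr}) gives
\[
-\chi(v,v)\le b_2(S+1),\qquad \sum_{i<j}\chi(F_i,F_j)\le-\tfrac14S+b_3 .
\]
The sheaves $\mathcal Hom(F_i,F_j)$ are $\mu$-semistable of slope zero and of
rank at most $r^2$. Hence $\dim\Hom(F_j,F_i)$ and
$\ext^2(F_j,F_i)=\dim\Hom(F_i,F_j\otimes K_X)$ are bounded, by the Le
Potier--Simpson estimate \cite[Theorem~3.3.1]{HL}. Lemma~\ref{count} now gives
\[
\trdeg\C(E)\le-\sum_{i\le j}\chi(F_j,F_i)+b_4\le-\chi(v,v)-\tfrac14S+b_3+b_4 .
\]
As $\chi\to-\infty$ we have $-\chi(v,v)\to\infty$, so $S\to\infty$ uniformly in
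$E$. Thus $\trdeg\C(E)\le\dim M(v)-r$ for $\chi\ll0$, and
Lemma~\ref{descent}~(1) applies.
\end{proof}

Now assume the hypotheses of Theorem~\ref{negative}. The surface $X$ is rational
or birationally ruled, so $\NS(X)=H^2(X,\Z)$ is a unimodular lattice. Therefore
$h(v_0)=1$ and $h(v)=m$. If $F$ and $G$ are semistable with the same reduced
Hilbert polynomial as $v$, then
\begin{equation}\label{vanish}
\Ext^2(F,G)\cong\Hom(G,F\otimes K_X)^\vee=0 .
\end{equation}

\begin{prop}\label{small}
Under the hypotheses of Theorem~\ref{negative}, every strictly semistable sheaf
$E$ of class $v$ satisfies
\[
\trdeg\C(E)\le1-\chi(v,v)-(m-1),\qquad \ed(E)\le1-\chi(v,v).
\]
\end{prop}

\begin{proof}
Put $a=-\chi(v_0,v_0)\ge1$ and write $v(F_i)=k_iv_0$, so that $\sum k_i=m$. Let
$\delta_{ij}=1$ if $F_i\cong F_j$, and $\delta_{ij}=0$ otherwise. By
(\ref{vanish}) we have $\ext^1(F_j,F_i)=ak_ik_j+\delta_{ij}$. So
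Lemma~\ref{count} gives
\[
\trdeg\C(E)\le\sum_{i\in I}(ak_i^2+1)+\sum_{i<j}(ak_ik_j+\delta_{ij})-(l-1).
\]
Since $1-\chi(v,v)=1+a\sum k_i^2+2a\sum_{i<j}k_ik_j$, it follows that
\[
1-\chi(v,v)-\trdeg\C(E)\ge\sum_{i<j}(k_ik_j-\delta_{ij})+l-|I| .
\]
All terms of the sum are nonnegative, and we keep only those with $i=1$. As
$\sum_{j>1}\delta_{1j}\le l-|I|$, the right hand side is at least
$k_1(m-k_1)\ge m-1$. The bound on $\ed(E)$ follows from
Lemma~\ref{descent}~(2).
\end{proof}

\section{Proof of Main Theorem~\ref{main}}\label{secmain}

\subsection{Proof of (i) and (ii)}

Take $\chi\ll0$. We apply Lemma~\ref{stable} to the generic point of $M(v)$. By
Theorems~\ref{period} and \ref{cdfacts}~(2), the right hand sides of (i) and
(ii) are attained by sheaves over this point. It remains to bound an arbitrary
$E\in\M(v)(K)$. Recall that $\ed_p(E)\le\ed(E)$.

If $E$ is not stable, then $\ed(E)\le\dim M(v)$ by Proposition~\ref{large}. If
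$E$ is stable and $\Ext^2(E,E)_0\ne0$, then $\trdeg\C(E)\le\dim M(v)-r$ by
Theorem~\ref{asym}. So again $\ed(E)\le\dim M(v)$, by Lemma~\ref{descent}~(1).
In the remaining case $E$ lies over a smooth point $x$ of $M^s(v)$. Then
$\cd(\alpha_x)\le\cd\alpha(v)$ by Lemma~\ref{special}, and
$\cd_p(\alpha_x)\le h_p-1$ because $\ind(\alpha_x)$ divides $h$.
Lemma~\ref{stable} gives the required bounds. The explicit values in (ii) follow
from Theorem~\ref{cdfacts}~(3).

For the assertion on open substacks we check that stable sheaves are dense in
$\M(v)$. By deformation theory, each irreducible component of $\M(v)$ has
dimension at least $-\chi(v,v)$. So the field of moduli of its generic point has
transcendence degree at least $1-\chi(v,v)$. By the proof of
Proposition~\ref{large}, this point is stable when $\chi\ll0$. Hence every
nonempty open substack contains the sheaves over the generic point of $M(v)$.
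\qed

\subsection{Proof of (iii)}

We have $\cd\alpha(v)\le c(h)$, since $\alpha(v)$ has index $h$. For the converse
we may assume $h\ge2$. Write $c_1=hc'$, and fix a $\mu$-stable vector bundle $F$
of rank $r/h$ with $c_1(F)=c'$. If $r=h$ we take a line bundle, and otherwise a
twist of a bundle given by Lemma~\ref{seed}. There are only finitely many
possible values of $h$, so these choices can be made independently of $\chi$.
Put $G=F\otimes\C^h$ and $n=\chi(G)-\chi$. Then $n$ is a large multiple of $h$.

Let $Z$ be the variety of reduced subschemes of length $n$ in $\PP(G)$. It is
smooth and irreducible, and $\PGL_h$ acts on it. Each fibre of $\PP(G)\to X$
contains an invariant copy of $\PP(\C^h)$. Its twist by an algebra $A$ is a
Severi--Brauer variety of dimension $h-1$. This contains a reduced closed
subscheme of degree $h$, given by a maximal \'etale subalgebra. Taking such
subschemes in $n/h$ distinct fibres, we see that every $Z_A$ has a rational
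point.

A general point of $Z$ consists of quotients $\phi_i\colon G|_{x_i}\to\C$ at
distinct points $x_i\in X$. It defines the sheaf
$E=\ker(G\to\bigoplus\mo_{x_i})$ of class $v$. These sheaves form a
$\GL_h$-equivariant family of weight one. We claim that the general $E$ is
stable and has $\Ext^2(E,E)_0=0$.

An element of $\Hom(G,G\otimes K_X)$ outside $H^0(K_X)\cdot\mathrm{id}$ does not
preserve a general hyperplane in a general fibre. So each general $\phi_i$ cuts
down this space until only $H^0(K_X)\cdot\mathrm{id}$ is left. This gives
$\Ext^2(E,E)_0=0$ once $n\ge\dim\Hom(G,G\otimes K_X)$.

The sheaf $E$ is $\mu$-semistable. A proper nonzero saturated subsheaf of the
same slope has the form $E\cap(F\otimes W)$ with $0\ne W\subsetneq\C^h$. Choose
nonzero vectors $f_i\in F|_{x_i}$. For general $\phi_i$, any $h$ of the linear
forms $\phi_i(f_i\otimes\,\cdot\,)$ on $\C^h$ are independent. So at most $h-1$
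of the $\phi_i$ vanish on $F\otimes W$. Hence the colength of
$E\cap(F\otimes W)$ in $F\otimes W$ is at least $n-h+1$. For $n>h(h-1)$ this
exceeds $n\dim W/h$, so $E$ is stable.

Lemma~\ref{twist} now gives a smooth point $x\in M^s(v)$ with
$\cd(\alpha_x)\ge c(h)$. By Lemma~\ref{special} we get $\cd\alpha(v)\ge c(h)$.
\qed

\subsection{Proofs of Theorem~\ref{negative} and Corollary~\ref{plane}}
\label{secneg}

\begin{proof}[Proof of Theorem~\ref{negative}]
By (\ref{vanish}), the stack $\M(v)=[R/\GL_N]$ is smooth of pure dimension
$-\chi(v,v)$, and $M^s(v)$ is smooth of pure dimension $1-\chi(v,v)$. The upper
bounds follow from Proposition~\ref{small} for strictly semistable sheaves. For
stable sheaves they follow from Lemma~\ref{stable}, because $\ind(\alpha_x)$
divides $h(v)=m$.

Let $F$ be a stable sheaf of class $v_0$. For $k\gg0$ we may identify $\C^N$
with $H^0(F(kH))\otimes\C^m$. Then $\GL_m\subset\GL_N$ fixes the point of $R$
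given by the quotient $\C^N\otimes\mo_X(-kH)\to F\otimes\C^m$. Let $Z$ be the
connected component of $R$ through this point. It is smooth and irreducible, and
the fixed point gives a rational point on every twist $Z_A$. The sheaf at the
generic point of $Z$ has a field of moduli of transcendence degree at least
$1-\chi(v,v)$. So it is stable by Proposition~\ref{small}.

Let $\eta\in M^s(v)$ be the image of the generic point of $Z$. Then
$\trdeg\kappa(\eta)=1-\chi(v,v)$, and Lemmas~\ref{twist} and \ref{special} give
$\cd(\alpha_\eta)\ge c(m)$. This proves the formula for $\ed$.

Let $w$ be the period of $\alpha_\eta$. There is a line bundle of weight $w$ on
a dense open substack of $[Z/\GL_N]$, and it extends to the whole of this smooth
stack. At the point $F\otimes\C^m$ it gives a character of $\GL_m$, so $m$
divides $w$. Hence $\ind(\alpha_\eta)=m$, which proves the formula for $\ed_p$.
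\end{proof}

\begin{proof}[Proof of Corollary~\ref{plane}]
Put $v_0=v/m$. On $\PP^2$ we have $\chi(v,v)=2r\chi-r^2-3rd-d^2$. If $r=0$, then
$\chi(v_0,v_0)<0$, and a suitable line bundle on a smooth curve of degree $d/m$
is stable of class $v_0$.

Let $r>0$. By the classification of Dr\'ezet and Le Potier \cite{DP}, there are
two cases. In the first, there is a stable sheaf of class $v_0$ and
$\chi(v_0,v_0)<0$. In the second, there is an exceptional bundle $F$ such that
every semistable sheaf of class $v$ is geometrically isomorphic to
$F^{\oplus m}$. Then every $E\in\M(v)(K)$ is isomorphic to $F_K^{\oplus m}$ by
Hilbert's Theorem 90, so $\ed\M(v)=0$. In all other cases
Theorem~\ref{negative} applies.
\end{proof}

\section{Computations in examples}\label{secex}

\subsection{Sheaves of positive dimension}

Consider sheaves of rank two on $\PP^2$ with $c_1=0$ and $c_2=n\ge2$.
Corollary~\ref{plane} gives $\ed\M(v)=4n-3$ for odd $n$, and $\ed\M(v)=4n-2$ for
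even $n$. For sheaves supported on plane curves of degree $d$ it gives
\[
\ed\M(0,dH,\chi)=d^2+1+c(\gcd(d,\chi)).
\]

On other surfaces the correction term can be nonzero even when $v$ is primitive.
Let $X\subset\PP^3$ be a very general surface of degree $e\ge4$, so that
$\NS(X)=\Z H$ and $H^2=e$. Take $v=(r,H,\chi)$. Every semistable sheaf of class
$v$ is stable, but $h(v)=\gcd(r,e,\chi)$. For example, let $X$ be a quintic, let
$r=5$, and let $\chi\ll0$. Then $\ed\M(v)=\dim M(v)+4$ if $5$ divides $\chi$, and
$\ed\M(v)=\dim M(v)$ otherwise.

\subsection{Sheaves of dimension zero}

Let $v=(0,0,n)$, so that $M(v)$ is the symmetric product of dimension $2n$. A
sheaf with $n$ distinct geometric points in its support is the structure sheaf of
a subscheme, so its essential dimension is at most $2n$. Special sheaves can need
many more parameters. The following count is a variant of the one used by
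Guralnick \cite{Gu} for commuting triples of matrices.

\begin{prop}
For $n=4s$ we have $\ed\M(0,0,n)\ge s^2+1$. This is larger than $2n$ when
$s\ge8$.
\end{prop}

\begin{proof}
Let $P,Q,R$ be $s\times s$ matrices with algebraically independent entries, and
let $K$ be the field they generate. Let $x,y$ be local parameters at a point of
$X$ with maximal ideal $\mathfrak m$. We make
$E=K^s\oplus(K^s\oplus K^s)\oplus K^s$ a module killed by $\mathfrak m^3$ as
follows. The elements $x$ and $y$ map each summand to the next by
\[
xu=(u,0),\quad yu=(0,u),\qquad x(u,u')=Pu+Qu',\quad y(u,u')=Qu+Ru' .
\]
Then $x^2$, $xy$ and $y^2$ induce the maps $P$, $Q$ and $R$ from
$E/\mathfrak mE$ to $\mathfrak m^2E$. Suppose that $E$ is defined over $K'$. Then
$(P,Q,R)=(gP'g',gQ'g',gR'g')$ for some matrices $P',Q',R'$ over $K'$ and some
$g,g'\in\GL_s(K)$. After rescaling we may assume that one entry of $g$ is $1$.
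Hence $3s^2\le\trdeg K'+2s^2-1$.
\end{proof}

\begin{thebibliography}{CKM}
\bibitem[BR]{BR}G. Berhuy, Z. Reichstein, \emph{On the notion of canonical
dimension for algebraic groups}, Adv. Math. 198 (2005), 128--171.

\bibitem[BDH]{BDH}I. Biswas, A. Dhillon, N. Hoffmann, \emph{On the essential
dimension of coherent sheaves}, J. Reine Angew. Math. 735 (2018), 265--285, also
arXiv:1306.6432.

\bibitem[BRV]{BRV}P. Brosnan, Z. Reichstein, A. Vistoli, \emph{Essential
dimension of moduli of curves and other algebraic stacks}, J. Eur. Math. Soc. 13
(2011), 1079--1112.

\bibitem[BuR]{BuR}J. Buhler, Z. Reichstein, \emph{On the essential dimension of
a finite group}, Compositio Math. 106 (1997), 159--179.

\bibitem[CKM]{CKM}J.-L. Colliot-Th\'el\`ene, N. Karpenko, A. Merkurjev,
\emph{Rational surfaces and the canonical dimension of the group $\PGL_6$},
Algebra i Analiz 19 (2007), no. 5, 159--178.

\bibitem[DL]{DL}A. Dhillon, N. Lemire, \emph{Upper bounds for the essential
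dimension of the moduli stack of $\mathrm{SL}_n$-bundles over a curve},
Transform. Groups 14 (2009), 747--770, also arXiv:0908.0309.

\bibitem[Dr]{Dr}J.-M. Dr\'ezet, \emph{Groupe de Picard des vari\'et\'es de
modules de faisceaux semi-stables sur $\PP_2(\C)$}, Ann. Inst. Fourier 38
(1988), no. 3, 105--168.

\bibitem[DP]{DP}J.-M. Dr\'ezet, J. Le Potier, \emph{Fibr\'es stables et fibr\'es
exceptionnels sur $\PP_2$}, Ann. Sci. \'Ecole Norm. Sup. 18 (1985), 193--243.

\bibitem[GL]{GL}D. Gieseker, J. Li, \emph{Moduli of high rank vector bundles
over surfaces}, J. Amer. Math. Soc. 9 (1996), 107--151.

\bibitem[Gu]{Gu}R. Guralnick, \emph{A note on commuting pairs of matrices},
Linear and Multilinear Algebra 31 (1992), 71--75.

\bibitem[Ho]{Ho}N. Hoffmann, \emph{Rationality and Poincar\'e families for
vector bundles with extra structure on a curve}, Int. Math. Res. Not. (2007).

\bibitem[HL]{HL}D. Huybrechts, M. Lehn, \emph{The geometry of moduli spaces of
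sheaves}, 2nd ed., Cambridge Univ. Press, 2010.

\bibitem[Ka]{Ka}N. Karpenko, \emph{On anisotropy of orthogonal involutions},
J. Ramanujan Math. Soc. 15 (2000), 1--22.

\bibitem[KM1]{KM1}N. Karpenko, A. Merkurjev, \emph{Canonical $p$-dimension of
algebraic groups}, Adv. Math. 205 (2006), 410--433.

\bibitem[KM2]{KM2}N. Karpenko, A. Merkurjev, \emph{Essential dimension of finite
$p$-groups}, Invent. Math. 172 (2008), 491--508.

\bibitem[Li]{Li}J. Li, \emph{Picard groups of the moduli spaces of vector
bundles over algebraic surfaces}, in Moduli of vector bundles, Lecture Notes in
Pure and Appl. Math. 179, Dekker, 1996.

\bibitem[MM]{MM}D. Mattei, R. Meinsma, \emph{Obstruction classes for moduli
spaces of sheaves and Lagrangian fibrations}, preprint, 2024.

\bibitem[OG]{OG}K. O'Grady, \emph{Moduli of vector bundles on projective
surfaces: some basic results}, Invent. Math. 123 (1996), 141--207, also
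arXiv:alg-geom/9404004.

\bibitem[Ra]{Ra}S. Ramanan, \emph{The moduli spaces of vector bundles over an
algebraic curve}, Math. Ann. 200 (1973), 69--84.

\bibitem[RV]{RV}Z. Reichstein, A. Vistoli, \emph{A genericity theorem for
algebraic stacks and essential dimension of hypersurfaces}, J. Eur. Math. Soc.
15 (2013), 1999--2026.

\bibitem[Sc]{Sc}F. Scavia, \emph{Essential dimension and genericity for quiver
representations}, Doc. Math. 25 (2020), 329--364.

\bibitem[Yo]{Yo}K. Yoshioka, \emph{A note on the universal family of moduli of
stable sheaves}, J. Reine Angew. Math. 496 (1998), 149--161.
\end{thebibliography}
\end{document}
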